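\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}

\begin{document}

\title[Regularity of powers and products of monomial ideals]{Sharp bounds for the regularity of powers and products of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a monomial ideal generated in degrees at most $d$, where $d\ge 2$. We prove that
$$\reg I^s\le C_d\, s^{d-2}(s+\reg I)\quad\text{for all } s\ge 1,$$
where $C_d$ depends only on $d$. Up to the value of $C_d$ this is optimal, already for Stanley--Reisner ideals. We also determine, up to a polynomial factor, the largest regularity of a product of two monomial ideals of given regularities. No such bounds exist for homogeneous ideals.
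\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$, and let $I$ be a nonzero proper monomial ideal of $S=K[x_1,\ldots,x_n]$, for instance the Stanley--Reisner ideal $I_\Delta$ of a simplicial complex. The regularity of $I^s$ is linear in $s$ for large $s$ \cite{CHT,Ko}, but the threshold depends on $I$. We ask how large $\reg I^s$ can be when $\reg I$ is known and $n$ is arbitrary.

Minh and Vu \cite{MV} computed $\reg I_\Delta^s$ for all $s\ge2$ when $\dim\Delta=1$. The questions on edge ideals behind their work have recently been answered. Ordinary and symbolic powers of an edge ideal have the same regularity \cite{CH,CRS,DM1}, although intermediate ideals need not \cite{DM2}. Moreover, Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM1} found a formula for this regularity. It implies the bound
\begin{equation}\label{eq_BBH}
\reg I(G)^s\le 2s+\reg I(G)-2
\end{equation}
conjectured by Alilooee, Banerjee, Beyarslan and H\`a (see \cite{BBH}).

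Much less is known in higher degrees. Kalai and Meshulam \cite{KM} and Herzog \cite{H} proved that $\reg(I+J)$ and $\reg (I\cap J)$ are at most $\reg I+\reg J$ for monomial ideals. This fails for products: Terai and Sturmfels found squarefree cubic ideals with $\reg I=3$ and $\reg I^2>6$ (see \cite{CoH,St}). We know of no earlier result bounding $\reg I^2$ in terms of $\reg I$ alone, even when $\reg I=3$.

In this paper we prove that such bounds exist and find their order of magnitude. Let $\rho(d,r,s)$ be the supremum of $\reg I^s$ over all $n$ and all monomial ideals $I$ that are generated in degrees at most $d$ and satisfy $\reg I\le r$.

\begin{thm}\label{main}
For each $d\ge2$ there are constants $c_d,C_d>0$, depending only on $d$, such that for all $r\ge d$ and $s\ge1$,
$$c_d\, s^{d-2}(s+r)\le \rho(d,r,s)\le C_d\, s^{d-2}(s+r).$$
The lower bound is attained by squarefree ideals generated in degree $d$.
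\end{thm}

For edge ideals the upper bound is \eqref{eq_BBH} up to a constant factor. For $d\ge3$ the theorem shows that no bound linear in $s$ can hold, even for ideals with a linear resolution. Our second result treats products, and gives the dependence on the degrees.

\begin{thm}\label{products}
Let $s\ge2$.
\begin{enumerate}
\item Let $I_1,\ldots,I_s$ be monomial ideals, with $I_j$ generated in degrees at most $d_j$, and put $D=d_1+\cdots+d_s$. Then
$$\reg (I_1\cdots I_s)\le 4D^3\sum_{j=1}^s\binom{D}{d_j}\reg I_j.$$
\item For $a,b\ge2$, the largest value of $\reg IJ$ over all monomial ideals with $\reg I\le a$ and $\reg J\le b$ lies between
$$\binom{a+b-2}{a-1}+a+b-1\quad\text{and}\quad 4(a+b)^4\binom{a+b}{a}.$$
\item $\displaystyle\lim_{r\to\infty}\rho(r,r,s)^{1/r}=s^s/(s-1)^{s-1}$.
\end{enumerate}
\end{thm}

\begin{exm}
Take variables $y_1,\ldots,y_{2k}$, and a variable $f_F$ for each $k$-subset $F$ of $[2k]$. Write $y_F=\prod_{i\in F}y_i$, and let
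$$I=(y_Ff_F \mid |F|=k)+(y_G\mid |G|=k+1).$$
By Lemma \ref{weights}, $\reg I=k+1$ while $\reg I^2\ge \frac12\binom{2k}{k}+2k+1$. By Theorem \ref{products}, no family of monomial ideals has a larger exponential growth rate.
\end{exm}

The upper bounds are proved by an algorithm, in the following steps.
\begin{enumerate}
\item We replace $I$ by a simplicial complex $\Delta$ of Leray number less than $\reg I$. Then $\reg I^s$ is read from the homology of the complex $\Sigma$ of sets that do not contain $s$ disjoint nonfaces of $\Delta$.
\item We show that a procedure deciding whether an unknown set $W$ lies in $\Sigma$ bounds this homology. Each vertex of $W$ that the procedure reveals costs $1$. Each part of $W$ that it certifies to be a face of $\Delta$ costs less than $\reg I$, however large that part is.
\item We give a procedure that reveals $O(s^{d-1})$ vertices and needs $O(s^{d-2})$ such certificates.
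\end{enumerate}

Several ingredients have precedents. Step 1 is a variant of the expansion of Bayati and Herzog \cite{BH}. The use of decision trees to control homology goes back to \cite{KSS,Fo}, where each query concerns one vertex. Step 3 adapts the sunflower and crown reductions for set packing (see \cite{AK}). The proof of Theorem \ref{products} adapts representative and separating families (see \cite{FLPS}). The closest topological results we know are those of Holmsen and Lee \cite{HL} on complexes of graphs with bounded matching number, and of Kim and Lew \cite{KL} on tolerance complexes of collapsible complexes. Growth rates like ours occur for rainbow matchings in hypergraphs \cite{PSZ}.

Section \ref{sec_basic} contains steps 1 and 2. Theorems \ref{main} and \ref{products} are proved in Sections \ref{sec_main} and \ref{sec_prod}. In Section \ref{sec_ex} we show that both fail once a single non-monomial generator is allowed.

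\section{Castelnuovo--Mumford regularity, Leray numbers and decision trees}\label{sec_basic}

\subsection{Leray numbers}
A simplicial complex $\Delta$ on a finite set $V$ is a nonempty family of subsets of $V$ closed under taking subsets. Singletons need not be faces. We write $\Delta[U]$ for the subcomplex induced on $U\subseteq V$, and put
$$h(\Delta)=\sup\{i\mid \widetilde H_{i-1}(\Delta;K)\ne0\},\qquad L(\Delta)=\max_{U\subseteq V}h(\Delta[U]).$$
By Hochster's formula, the Leray number $L(\Delta)$ equals $\reg K[\Delta]$. It does not increase on passing to a link, to an induced subcomplex, or to the join with a simplex.

\begin{lem}[Kalai--Meshulam \cite{KM}]\label{KM}
If $\Delta$ and $\Gamma$ are simplicial complexes on $V$, then $L(\Delta\cap\Gamma)\le L(\Delta)+L(\Gamma)$.
\end{lem}

\subsection{Castelnuovo--Mumford regularity}
A nonzero proper homogeneous ideal $J$ is generated in degrees at most $\reg J=\reg S/J+1$. A complete intersection of $N$ quadrics has regularity $N+1$. We also need the restriction lemma.

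\begin{lem}[{\cite[Lemma 4.4]{HHZ}}]\label{restriction}
Let $J$ be a monomial ideal, and let $J'\neq0$ be generated by the monomials of $J$ that divide a given monomial. Then $\reg J'\le\reg J$.
\end{lem}

Let $V=V_1\sqcup\cdots\sqcup V_n$ be a finite set with a partition into possibly empty parts. For $W\subseteq V$ put $\ba(W)=(|W\cap V_1|,\ldots,|W\cap V_n|)$. For a proper monomial ideal $J$, define
$$\Delta_V(J)=\{W\subseteq V\mid x^{\ba(W)}\notin J\}.$$
If $J$ is generated in degrees at most $d$, then the minimal nonfaces of $\Delta_V(J)$ have at most $d$ elements. A set is a nonface of $\Delta_V(I_1\cdots I_s)$ if and only if it contains pairwise disjoint sets $e_1,\ldots,e_s$ with $e_j\notin\Delta_V(I_j)$.

\begin{lem}\label{expansion}
We have $L(\Delta_V(J))\le\reg S/J$ for every $V$, and $h(\Delta_V(J))=\reg S/J$ for some $V$.
\end{lem}
\begin{proof}
For an $\mathbb N^n$-graded module $M$, let $C(M)$ be the cochain complex with $C^q(M)=\bigoplus_{|W|=q}M_{\ba(W)}$. Its differential maps the summand of $W$ to that of $W\cup\{v\}$, for $v\in V_i\setminus W$, by multiplication by $x_i$ with the usual simplicial sign. The functor $C$ is exact, and
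$$H^q(C(S/J))=\widetilde H^{q-1}(\Delta_V(J);K).$$
The complex $C(S(-\bc))$ is a tensor product of $n$ factors. The $i$-th factor is the augmented cochain complex of the simplex on $V_i$, graded by cardinality and truncated to degrees at least $c_i$. It has no cohomology outside degree $c_i$. So $C(S(-\bc))$ has no cohomology outside degree $|\bc|$.

Apply $C$ to the minimal free resolution $F$ of $S/J$. We obtain a spectral sequence
$$E^1_{p,q}=H^q(C(F_p))\Longrightarrow H^{q-p}(C(S/J)),\qquad d^t\colon E^t_{p,q}\to E^t_{p-t,\,q-t+1}.$$
If $E^1_{p,q}\ne0$, then $F_p$ has a basis element of degree $q$, so $q-p\le\reg S/J$. Thus $h(\Delta_V(J))\le\reg S/J$. Since $\Delta_V(J)[U]=\Delta_U(J)$, the first claim follows.

Now choose $p$ and $\bb$ with $\beta_{p,\bb}(S/J)\neq0$ and $|\bb|-p=\reg S/J$. Take $|V_i|=b_i$ and $q=|\bb|$. Then $H^q(C(M))=(M\otimes_SK)_\bb$ for every $M$. Hence $E^1_{p,q}\ne0$, and the differential $d^1$ into this term is zero because $F$ is minimal. Higher differentials into it come from rows above $q=|V|$, which vanish. Differentials out of it land in total degree $\reg S/J+1$, which vanishes too. So the term survives.
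\end{proof}

\subsection{Decision trees}
Order $V$ linearly, and let $\infty$ be larger than every vertex. For $U\subseteq V$, let $U_{<v}$ and $U_{>v}$ be the sets of elements of $U$ below and above $v$. Order the subsets of $V$ so that $B'$ precedes $B$ when the largest element of their symmetric difference lies in $B$. In particular, a set precedes its proper supersets.

A \emph{procedure} examines an unknown set $W\subseteq V$ by finitely many queries. Each query, and the decision to stop, is determined by the previous answers. There are two kinds of queries.
\begin{itemize}
\item A \emph{test} asks whether $v\in W$. The vertex $v$ is \emph{revealed} if the answer is yes, and \emph{rejected} otherwise.
\item A \emph{search} $(\Delta,A,U)$ is given by a complex $\Delta$ on $V$, a set $A$ of vertices already revealed, and a set $U\subseteq V\setminus A$. Its answer is the first $B\subseteq W\cap U$ with $A\cup B\notin\Delta$, and the vertices of $B$ are \emph{revealed}. If there is no such $B$, the search \emph{fails}.
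\end{itemize}
The answer $B$ is minimal under inclusion, so it lies in a minimal nonface of $\Delta$. The search fails if and only if
\begin{equation}\label{eq_fail}
A\cup(W\cap U)\in\Delta.
\end{equation}
A set $B\subseteq U$ with $A\cup B\notin\Delta$ is the answer if and only if $B\subseteq W$ and
\begin{equation}\label{eq_succ}
A\cup B_{>v}\cup(W\cap U)_{<v}\in\Delta\quad\text{for each } v\in B.
\end{equation}
Indeed, the subsets of $W\cap U$ that precede $B$ are exactly those contained in $B_{>v}\cup(W\cap U)_{<v}$ for some $v\in B$.

The sequence of answers obtained from $W$ is its \emph{transcript}. Fix a transcript $\theta$, and let $Q=Q_\theta$ be the set of revealed vertices. A set has transcript $\theta$ if and only if it contains $Q$, contains no rejected vertex, and satisfies \eqref{eq_fail} or \eqref{eq_succ}, as appropriate, for each search in $\theta$. These sets are therefore the sets $Q\cup Z$, where $Z$ runs through a simplicial complex $\Gamma_\theta$ on $V\setminus Q$.

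A \emph{$\Delta$-condition} on $Z\subseteq V\setminus Q$ is a requirement
$$A'\cup(Z\cap U')\in\Delta,\quad\text{where } A'\subseteq Q,\ A'\in\Delta \text{ and } U'\subseteq V\setminus Q.$$
It defines the join of $(\lk_\Delta A')[U']$ with a simplex, a complex of Leray number at most $L(\Delta)$. Substituting $W=Q\cup Z$, we see that a failed search imposes one $\Delta$-condition, and a search with answer $B$ imposes $|B|$ of them.

\begin{lem}\label{tree}
Let $\Sigma$ be a simplicial complex on $V$. Assume that a procedure has the following property: whenever $W\notin\Sigma$, the set of vertices revealed from $W$ is not in $\Sigma$. Then
$$h(\Sigma)\le\max_\theta\big(|Q_\theta|+L(\Gamma_\theta)\big).$$
\end{lem}
\begin{proof}
Order the answers to a test by putting yes before no. Order the answers to a search as above, with failure last. Two distinct transcripts first differ in their answers to the same query, so transcripts are totally ordered lexicographically. Shrinking $W$ cannot make the answer to a fixed query earlier, so it cannot make the transcript earlier. Hence the faces of $\Sigma$ with transcript at least $\theta$ span a subcomplex of the augmented chain complex of $\Sigma$.

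These subcomplexes form a filtration. The quotient at $\theta$ has as basis the faces of $\Sigma$ with transcript $\theta$. If $Q_\theta\notin\Sigma$, there are none. If $Q_\theta\in\Sigma$, then by assumption they are all the sets $Q_\theta\cup Z$ with $Z\in\Gamma_\theta$. The quotient is then isomorphic to the augmented chain complex of $\Gamma_\theta$ shifted by $|Q_\theta|$. The long exact homology sequences give the bound.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_main}

\subsection{The upper bound}
Throughout this subsection, $\Delta$ is a complex on $V$ whose minimal nonfaces have at most $d$ elements, where $d\ge2$. Fix $s\ge1$, and put $M=d^2s$ and $\gamma=2^{\binom{d-1}{2}}$.

Our procedure has stages $0,\ldots,d-1$. Stage $j$ uses a family $\cA_j$ of $j$-element sets of revealed vertices, called \emph{active} sets. We start with $\cA_0=\{\emptyset\}$.

\smallskip
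\noindent{\bf Stage $j\le d-2$.} For each $A\in\cA_j$ in order, we construct a set $X_A$ of revealed vertices. Let $Y_A$ be the union of the sets $X_{A'}$ over all active $A'\subsetneq A$. Starting with $X_A=\emptyset$, repeat the search
$$\big(\Delta,\ A,\ V\setminus(A\cup Y_A\cup X_A)\big),$$
adding each answer to $X_A$, until $ds$ searches have succeeded or one has failed.

In the first case we call $A$ \emph{heavy}, and the $ds$ answers are its \emph{petals}. They are pairwise disjoint, and $A\cup P\notin\Delta$ for each petal $P$. (If $A\notin\Delta$, all petals are empty.) In the second case we call $A$ \emph{light}, and the failed search gives
\begin{equation}\label{eq_light}
A\cup\big(W\setminus(Y_A\cup X_A)\big)\in\Delta.
\end{equation}
Let $\cA_{j+1}$ consist of those sets $A\cup\{v\}$, with $A\in\cA_j$ light and $v\in(Y_A\cup X_A)\setminus A$, that have no heavy proper subset.

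\smallskip
\noindent{\bf Stage $d-1$.} Let $Q_0$ be the set revealed so far. Form a bipartite graph by joining $A\in\cA_{d-1}$ to $v\in V\setminus Q_0$ when $A\cup\{v\}\notin\Delta$. Call a subset of $V\setminus Q_0$ \emph{matchable} if some matching of this graph covers it. Start with $R=\emptyset$ and go through the vertices $v\in V\setminus Q_0$ in order. If $R\cup\{v\}$ is matchable, test $v$, and add it to $R$ if $v\in W$.

\smallskip
At the end, $R$ is a maximal matchable subset of $W\setminus Q_0$, and the revealed set is $Q=Q_0\cup R$. We first record how nonfaces meet active sets.

\begin{lem}\label{active}
Fix a transcript and $0\le j\le d-1$. Let $W'\subseteq V$ satisfy \eqref{eq_light}, in place of $W$, for all light sets of size less than $j$. Let $e\subseteq W'$ be a nonface of $\Delta$.
\begin{enumerate}
\item The set $e$ contains a heavy set or a member of $\cA_j$.
\item If $j\le d-2$, $A\in\cA_j$ and $e\cap Y_A\subseteq A$, then $A\subseteq e$.
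\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $A'\subseteq e$ is light and $|A'|<j$. By \eqref{eq_light}, some $v\in e\setminus A'$ lies in $Y_{A'}\cup X_{A'}$. Then $A'\cup\{v\}$ is active or has a heavy proper subset. Repeating this from $A'=\emptyset$ proves (1).

For (2), let $A'$ be a maximal active subset of $e\cap A$, and suppose that $A'\ne A$. Since $A$ has no heavy proper subset, $A'$ is light. The vertex $v$ found above lies in $e\cap Y_A$, hence in $A$. So $A'\cup\{v\}$ has no heavy proper subset and is active. This contradicts the maximality of $A'$.
\end{proof}

Next we verify the assumption of Lemma \ref{tree}.

\begin{lem}\label{kernel}
If $W$ contains $s$ pairwise disjoint nonfaces of $\Delta$, then so does $Q$.
\end{lem}
\begin{proof}
Fix a matching of $R$ into $\cA_{d-1}$. Let $T$ be the set of vertices of $W\setminus Q_0$ that can be reached from $W\setminus Q$ by an alternating path, possibly of length zero. Suppose that $A\in\cA_{d-1}$ has a neighbour in $T$. Then $A$ is reached by an alternating path from some $v\in W\setminus Q$. If $A$ were unmatched, then $R\cup\{v\}$ would be matchable, contrary to the maximality of $R$. So $A$ is matched, and its partner $b(A)$ lies in $R\cap T$.

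Let $e_1,\ldots,e_s\subseteq W$ be pairwise disjoint minimal nonfaces. Define $e_i'$ as follows.
\begin{itemize}
\item If $e_i$ contains a heavy set, let $e_i'$ be such a set.
\item If $e_i$ contains no heavy set and meets $T$, then $e_i=A\cup\{v\}$ with $A\in\cA_{d-1}$ and $v\in T$. This follows from Lemma \ref{active}(1), since $|e_i|\le d$ and active sets lie in $Q_0$. Put $e_i'=A\cup\{b(A)\}$.
\item Otherwise put $e_i'=e_i$.
\end{itemize}
All $e_i'$ lie in $Q$, because $W\setminus Q\subseteq T$. Only those of the second kind meet $T$. Their sets $A$ are disjoint and nonempty, so their vertices $b(A)$ are distinct. Hence the $e_i'$ are pairwise disjoint.

Now treat the sets of the first kind one at a time. The other $s-1$ sets have fewer than $ds$ vertices in total, so some petal $P$ of $e_i'$ misses them. Replace $e_i'$ by a minimal nonface contained in $e_i'\cup P$. The sets remain pairwise disjoint subsets of $Q$ of size at most $d$, and at the end all are nonfaces.
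\end{proof}

It remains to count the cost.

\begin{lem}\label{cost}
For every transcript $\theta$, we have $|Q_\theta|\le3\gamma M^{d-1}$ and $L(\Gamma_\theta)\le3\gamma M^{d-2}L(\Delta)$.
\end{lem}
\begin{proof}
At most $ds$ searches are made at an active set $A$. So $|X_A|\le M$, and these searches impose at most $M$ conditions. If $|A|=j$, then $|Y_A\cup X_A|\le2^jM$. By induction, $|\cA_j|\le2^{\binom j2}M^j\le\gamma M^j$ for $j\le d-1$. Since $|R|\le|\cA_{d-1}|$, we get
$$|Q|\le M\sum_{j=0}^{d-2}|\cA_j|+|\cA_{d-1}|\le3\gamma M^{d-1}.$$

For the second bound we must shorten the list of conditions from stage $d-2$. Let $A\in\cA_{d-2}$. Each search at $A$ has $V\setminus Q\subseteq U\subseteq V\setminus Y_A$. So each condition imposed at $A$ has the form
\begin{equation}\label{eq_last}
A'\cup Z_{<v}\in\Delta,\qquad A\subseteq A'\subseteq Q,\quad A'\cap Y_A\subseteq A,\quad v\in V\cup\{\infty\}.
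\end{equation}
If there are any, let $v_A$ be the largest $v$ that occurs, and replace them by the single weaker condition $A\cup Z_{<v_A}\in\Delta$. Let $\Gamma'$ be the complex on $V\setminus Q$ defined by these new conditions and by all conditions from the stages $j\le d-3$. Their number is at most
$$M\sum_{j=0}^{d-3}|\cA_j|+|\cA_{d-2}|\le3\gamma M^{d-2}.$$
By Lemma \ref{KM}, it suffices to prove that $\Gamma_\theta=\Gamma'[V']$, where $V'=\{z\mid\{z\}\in\Gamma_\theta\}$.

Clearly $\Gamma_\theta\subseteq\Gamma'[V']$. Suppose that $Z\in\Gamma'[V']$ is not in $\Gamma_\theta$. It contains no rejected vertex, so it violates some condition \eqref{eq_last}. Choose a minimal nonface $e\subseteq A'\cup Z_{<v}$. The set $W'=Q\cup Z$ satisfies all conditions from the stages $j\le d-3$, and $e\cap Y_A\subseteq A$. Thus $A\subseteq e$ by Lemma \ref{active}(2). The empty set and the singletons of $Z$ lie in $\Gamma_\theta$, so $|e\cap Z|\ge2$. Since $|A|=d-2$ and $|e|\le d$, it follows that $e\subseteq A\cup Z_{<v_A}$. This contradicts $Z\in\Gamma'$.
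\end{proof}

\subsection{The lower bound}
All our examples come from one construction. Take two sets of variables, $x$ and $y$. Give each $y$-variable a positive real weight and each $x$-variable weight zero, and extend the weight $w$ additively to monomials.

\begin{lem}\label{weights}
Let $u_1,\ldots,u_N$ be distinct squarefree monomials in $y$ of weight $1$ and degree at most $d$. Assume that each $u_i$ of degree $d$ has a unique variable of least weight. Let $0\neq E_i\subseteq K[x]$ be a squarefree monomial ideal generated in degree $d-\deg u_i$, so that $E_i=K[x]$ if $\deg u_i=d$. Let $I$ be generated by $u_1E_1,\ldots,u_NE_N$ and by all squarefree monomials of degree $d$ and weight greater than $1$.
\begin{enumerate}
\item We have $\reg I\le\max_i(\deg u_i+\reg E_i)$.
\item If $u$ is a product of $s$ of the $u_i$, with repetitions allowed, then
$$\reg I^s\ge\reg\Big(u\sum_{u_{i_1}\cdots u_{i_s}=u}E_{i_1}\cdots E_{i_s}\Big).$$
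\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $J_0$ be generated by all monomials of degree $d$ and weight greater than $1$, and put $J_i=J_{i-1}+(u_iE_i)$. By Lemma \ref{restriction}, $\reg I\le\reg J_N$. When the variables are ordered by decreasing weight, $J_0$ is strongly stable or zero, so $\reg J_0\le d$. It suffices to show that $\reg J_i/J_{i-1}=\deg u_i+\reg E_i$, a number that is at least $d$.

Assume that $\deg u_i<d$. Each generator of $u_iE_i$ involves an $x$-variable, and replacing it by any $y$-variable gives an element of $J_0$. So the $y$-variables annihilate $J_i/J_{i-1}$. No monomial with $y$-part $u_i$ lies in $J_{i-1}$, because proper divisors of $u_i$ have weight less than $1$. Thus $J_i/J_{i-1}$ is the $K[x]$-module $E_i(-\deg u_i)$, as required.

Assume that $\deg u_i=d$. We must show that $J_{i-1}:u_i$ is generated by variables. Let $t$ be the lightest variable of $u_i$. Every variable heavier than $t$ lies in $J_0:u_i$. Let $g$ be a minimal generator of $J_{i-1}$, and write $g/u_i=g'/u'$ in lowest terms. Then $\deg g'=\deg u'\ge1$ and $w(g')\ge w(u')$. If $g'$ has no variable heavier than $t$, then $w(u')\le w(t)\deg u'$. This forces $u'=t$, so $g'$ is a variable.

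(2) The monomial $u$ has weight $s$, and every generator of $I$ has weight at least $1$. So if the $y$-part of a product of $s$ generators divides $u$, then it equals $u$ and all the factors have weight $1$. Apply Lemma \ref{restriction} to the product of $u$ with high powers of all $x$-variables.
\end{proof}

The next two lemmas account for the terms $s^{d-1}$ and $s^{d-2}r$.

\begin{lem}\label{lower_1}
Let $d\ge3$ and $m\ge d-1$. There is a squarefree monomial ideal $I$ with a $d$-linear resolution such that
$$\reg I^s\ge ds+\binom m{d-1}-1\quad\text{for all } s\ge2m.$$
\end{lem}
\begin{proof}
Put $k=d-1$. The $y$-variables are $y_0$, the variables $a_i,b_i,p_i,q_i$ for $i\in[m]$, and $2(d-2)$ further variables. The latter form two coprime squarefree monomials $c$ and $z$ of degree $d-2$. Choose weights with $w(y_0)=1$ and
$$w(a_i)=w(b_i)=\tfrac1k,\quad w(p_i)=w(q_i)=\tfrac25,\quad w(c)=\tfrac35-\tfrac1k,\quad w(z)=\tfrac15.$$
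If $d\ge4$, give one variable of $c$ and one variable of $z$ a sufficiently small weight. Apply Lemma \ref{weights} to the following monomials of weight $1$:
\begin{itemize}
\item $a_ip_ic$, $b_iq_ic$ and $p_iq_iz$ for $i\in[m]$, each of which has degree $d$ and a unique lightest variable;
\item $a_F$ and $b_F$ for all $k$-subsets $F\subseteq[m]$, with the ideals $(f_F)$ and $(g_F)$, where all $f_F$ and $g_F$ are distinct $x$-variables;
\item $y_0$, with the ideal generated by a product of $d-1$ further $x$-variables.
\end{itemize}
We obtain an ideal $I$ generated in degree $d$ with $\reg I=d$.

Let $s\ge2m$. Then $t=s-(2m-k+2)\ge0$, and we put
$$u=y_0^t\,c^{2(m-k)}z^k\prod_{i=1}^ma_ib_ip_iq_i.$$
In a factorization of $u$ into the listed monomials, the factors $p_iq_iz$ are indexed by a $k$-subset $F$. For $i\notin F$, the variables $p_i$ and $q_i$ force the factors $a_ip_ic$ and $b_iq_ic$. The remaining factors must be $a_F$, $b_F$ and $t$ copies of $y_0$. Conversely, every $F$ gives such a factorization, with $s$ factors. Hence the ideal in Lemma \ref{weights}(2) is a monomial of degree $ds-2$ times the complete intersection $(f_Fg_F\mid |F|=k)$. Its regularity is $ds-2+\binom mk+1$.
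\end{proof}

\begin{lem}\label{lower_2}
Let $r\ge d\ge3$ and $s\ge1$. There is a squarefree monomial ideal $I$ generated in degree $d$ such that $\reg I\le r$ and
$$\reg I^s\ge\begin{cases} rs&\text{if } d=3,\\ (r-d+1)\binom{(d-3)s+1}{d-2}&\text{if } d\ge4.\end{cases}$$
\end{lem}
\begin{proof}
If $d=3$, apply Lemma \ref{weights} to variables $y_1,\ldots,y_s$ of weight $1$. Let each $E_i$ be generated by $r-2$ pairwise coprime squarefree quadrics in its own set of variables. Then $\reg I\le r$. Regularity is additive on products of ideals in disjoint sets of variables, so $\reg I^s\ge s+\reg (E_1\cdots E_s)=rs$.

If $d\ge4$, put $k=d-2$ and $m=(k-1)s+1$. Take variables $y_0,\ldots,y_m$ of weight $1/k$, and let the $u_i$ be all their squarefree products of degree $k$. If $y_0$ divides $u_i$, let $E_i=(x_1x_2)$. Otherwise let $E_i$ be generated by $r-d+1$ pairwise coprime squarefree quadrics in its own set of variables. Then $\reg I\le r$.

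Let $u=y_0^{s-1}y_1\cdots y_m$. Every factorization of $u$ has exactly one factor not divisible by $y_0$, and each of the $\binom mk$ possible such factors occurs. So the ideal in Lemma \ref{weights}(2) is a monomial times a complete intersection of $(r-d+1)\binom mk$ quadrics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I$ be generated in degrees at most $d$. By Lemma \ref{expansion}, we can choose $V$ such that $\Sigma=\Delta_V(I^s)$ has $h(\Sigma)=\reg I^s-1$. By the same lemma, $\Delta=\Delta_V(I)$ has $L(\Delta)\le\reg I-1$. Lemma \ref{kernel} shows that Lemma \ref{tree} applies to $\Sigma$ and our procedure. Together with Lemma \ref{cost}, this gives
$$\reg I^s\le3\cdot2^{\binom{d-1}{2}}(d^2s)^{d-2}\,(d^2s+\reg I).$$

For the lower bound with $d=2$, take $r-1$ pairwise coprime squarefree quadrics. The $s$-th power of this complete intersection has regularity $2s+r-2$.

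Now let $d\ge3$. If $s\ge2(d-1)$, Lemma \ref{lower_1} with $m=\lfloor s/2\rfloor$ gives an ideal with $\reg I^s\ge(s/(3d))^{d-1}$. For smaller $s$, a principal ideal satisfies this inequality. Lemma \ref{lower_2} gives an ideal with $\reg I^s\ge(s/2)^{d-2}r/d$, since $r-d+1\ge r/d$ and $\binom mk\ge(m/k)^k$. The larger of these two bounds is at least $c_d\,s^{d-2}(s+r)$ for a suitable $c_d>0$.
\end{proof}

\section{Proof of Theorem \ref{products}}\label{sec_prod}

The constant $C_d$ above is too large to give Theorem \ref{products}, so we use a different procedure. It rests on the skew form of Bollob\'as' inequality \cite{Fr}. This says that if $e_1,\ldots,e_m$ and $Y_1,\ldots,Y_m$ are sets with $|e_i|\le d$, $|Y_i|\le q$, $e_i\cap Y_i=\emptyset$, and $e_i\cap Y_k\ne\emptyset$ for $i<k$, then $m\le\binom{d+q}{d}$.

In the next two lemmas, $d,q\ge1$, $D=d+q$ and $N=\binom Dd$.

\begin{lem}\label{separating}
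There is a family $\cU$ of at most $2D^2(D+1)N$ subsets of $[dN]$ with the following property. For all disjoint $A,Y\subseteq[dN]$ with $|A|\le d$ and $|Y|\le q$, some $U\in\cU$ contains $Y$ and misses $A$.
\end{lem}
\begin{proof}
Choose $p\in[0,1]$ uniformly, and then put each element in $U$ independently with probability $p$. This set serves a given pair $(A,Y)$ with probability at least
$$\int_0^1p^q(1-p)^d\,dp=\frac1{(D+1)N}.$$
So $2D^2(D+1)N$ independent choices all fail for that pair with probability at most $\exp(-2D^2)$. Since $dN<2^dN\le3^D$, the number of pairs is at most $(dN+1)^D\le3^{D^2}<\exp(2D^2)$. The union bound finishes the proof.
\end{proof}

\begin{lem}\label{representative}
Let $\Delta$ be a complex on $V$ whose minimal nonfaces have at most $d$ elements. There is a procedure, using only searches in $\Delta$, that reveals a set $Q$ of at most $dN$ vertices, imposes at most $(d+2D^2(D+1))N$ conditions, and has the following property. If $Y\subseteq V$, $|Y|\le q$ and $W\setminus Y\notin\Delta$, then $Q\setminus Y\notin\Delta$.
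\end{lem}
\begin{proof}
We build a list $e_1,e_2,\ldots$ of minimal nonfaces contained in $W$. Their vertices are labelled $1,2,\ldots$ as they are first revealed, with ties broken by the order of $V$. For $U\in\cU$, let $Q(U)$ be the set of vertices revealed so far whose labels lie in $U$.

Treat the sets $U\in\cU$ one after another. As long as $Q(U)$ contains a set of size at most $q$ that meets every listed nonface, make the search $(\Delta,\emptyset,V\setminus Q(U))$ and append its answer to the list. Pass to the next $U$ when there is no such set or when a search fails.

When $e_k$ is appended, some set $Y_k$ of size at most $q$ meets $e_1,\ldots,e_{k-1}$ and misses $e_k$. So the list never has more than $N$ terms. In particular, the procedure stops and all labels lie in $[dN]$. At most one search fails for each $U$, so there are at most $dN+|\cU|$ conditions.

Let $e\subseteq W\setminus Y$ be a minimal nonface, and suppose that $Q\setminus Y\in\Delta$. Then $Y$ meets every listed nonface. Choose $U\in\cU$ that contains the labels of $Y\cap Q$ and misses those of $e\cap Q$. At every moment, $Y\cap Q(U)$ meets all nonfaces listed so far. Hence the treatment of $U$ ended with a failed search. This is impossible, because $e\subseteq W\setminus Q(U)$ at every moment.
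\end{proof}

\begin{proof}[Proof of Theorem \ref{products}]
(1) Choose $V$ such that $\Sigma=\Delta_V(I_1\cdots I_s)$ has $h(\Sigma)=\reg(I_1\cdots I_s)-1$. For $j=1,\ldots,s$, run the procedure of Lemma \ref{representative} afresh for $\Delta_j=\Delta_V(I_j)$, with $d=d_j$ and $q=D-d_j$. Let $Q$ be the union of the revealed sets.

If $W\notin\Sigma$, then $W$ contains pairwise disjoint minimal nonfaces $e_j$ of the complexes $\Delta_j$. For each $j$ in turn, apply Lemma \ref{representative} with $Y=\bigcup_{i\ne j}e_i$. This replaces $e_j$ by a minimal nonface of $\Delta_j$ contained in $Q\setminus Y$. Thus $Q\notin\Sigma$.

Put $N_j=\binom D{d_j}$. Lemmas \ref{KM}, \ref{expansion} and \ref{tree} give
$$\reg(I_1\cdots I_s)\le1+\sum_{j=1}^s\Big(d_jN_j+\big(d_j+2D^2(D+1)\big)N_j(\reg I_j-1)\Big).$$
Since $D\ge2$, we have $d_j+2D^2(D+1)\le4D^3$, and (1) follows.

(2) The upper bound is (1) with $d_1=a$ and $d_2=b$. For the lower bound, put $m=a+b-2$ and take variables $y_1,\ldots,y_m$. Construct $I$ by Lemma \ref{weights} with $d=a$, all weights equal to $1/(a-1)$, the monomials $y_F$ with $|F|=a-1$, and the ideals $(f_F)$. Construct $J$ in the same way from $b$, with the ideals $(g_G)$ for $|G|=b-1$. Here all $f_F$ and $g_G$ are distinct $x$-variables. Then $\reg I=a$ and $\reg J=b$.

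The generators of $IJ$ whose $y$-part divides $y_1\cdots y_m$ are the monomials $y_1\cdots y_mf_Fg_{[m]\setminus F}$. By Lemma \ref{restriction}, $\reg IJ\ge m+\binom m{a-1}+1$.

(3) For $r\ge4$, Lemma \ref{lower_2} and part (1) give
$$\binom{(r-3)s+1}{r-2}\le\rho(r,r,s)\le4(rs)^4\binom{rs}{r}.$$
By Stirling's formula, the $r$-th roots of both sides tend to $s^s/(s-1)^{s-1}$.
\end{proof}

\section{Ideals with one non-monomial generator}\label{sec_ex}

We end with an example showing that, for homogeneous ideals, $\reg I^2$ is not bounded by any function of $\reg I$.

\begin{prop}
For every $N\ge1$ there is an ideal $I$, generated by cubic monomials and one further cubic form, such that $\reg I=3$ and $\reg I^2\ge2N+5$.
\end{prop}
\begin{proof}
Let $R=K[f_0,\ldots,f_N,g_0,\ldots,g_N]$. Adjoin variables $a_1,\ldots,a_N$, $b_1,\ldots,b_N$, $u$ and $v$, and let $P$ be the ideal that they generate. Put
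$$I=P^3+(a_iuf_i,\ b_ivg_i\mid 1\le i\le N)+\Big(uvf_0,\ g_0\sum_{i=1}^Na_ib_i\Big).$$
The quadrics $a_iu$, $b_iv$, $uv$ and $\sum a_ib_i$ are linearly independent. So $I/P^3$, which is annihilated by $P$, is a free $R$-module generated in degree $3$. Since $\reg P^3=3$, we get $\reg I=3$.

The ideal $I$ is also homogeneous for the $\mathbb Z^4$-grading in which $R$ has degree zero and $a_i,b_i,u,v$ have the four unit vectors as their degrees. As $I^2\subseteq P^4$, the component of degree $(1,1,1,1)$ of the minimal free resolution of $I^2$ is a minimal free resolution of the $R$-module $(I^2)_{(1,1,1,1)}$.

Write $\varepsilon_{ij}=a_ib_juv$. This module is generated by the elements $f_ig_j\varepsilon_{ij}$ for $1\le i,j\le N$, together with $f_0g_0\sum_i\varepsilon_{ii}$. All of them have total degree $6$. In a relation among them, the generators with $i\ne j$ do not occur. The remaining coefficients satisfy $\lambda_if_ig_i+\lambda_0f_0g_0=0$ for $1\le i\le N$. Hence the relations form a free module of rank one, generated by the relation with $\lambda_0=\prod_{i=1}^Nf_ig_i$. So $I^2$ has a minimal first syzygy of degree $2N+6$.
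\end{proof}

\end{document}
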